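# Cosmological evolution through sudden singularities, nonlinear stability and the fate of bound systems in viable f(R) theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viable $f(R)$ models of dark energy have a de Sitter attractor, but a solution may reach infinite curvature before it gets there. Such sudden singularities have been thought to end the predictive power of the theory. We study them with no symmetry assumption, in vacuum or with a perfect fluid of positive sound speed. Spacelike sudden singularities form from an open set of data, and the field equations determine a unique evolution across them. The same evolution results from adding $(\lambda R)^m$ to the Lagrangian, for any $m>1$, and letting $\lambda\to0$. For a class that includes Hu–Sawicki models, every expanding flat FLRW vacuum solution, with at most one exception, is then nonlinearly stable for all future time. Its perturbations cross the same number of singularities, are future geodesically complete and approach de Sitter space. No *Little Rip* occurs, and sufficiently tight orbits survive forever in the FLRW solutions, even when the force due to the expansion diverges.

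## 1. Introduction

The accelerated expansion of the universe may be due to a new form of energy or to a change in the law of gravity. Among theories of the second kind, viable $f(R)$ models [2–5] are designed to approach General Relativity at high curvature and to produce acceleration at low curvature. Since they can behave as phantom energy, one may ask whether they lead to a future singularity, or to the break-up of bound systems in a *Little Rip* or a *Pseudo-Rip* [6].

Sáez-Gómez [1] examined this question for flat Friedmann–Lemaître–Robertson–Walker (FLRW) metrics, by integrating two models numerically and drawing their vacuum phase spaces. One branch of the scalar potential showed an asymptotically stable evolution without a rip, while the other ended in a sudden singularity. The homogeneous dynamics has since been explored further [7], including a global analysis of quadratic gravity [8] and a study of the approach to $f_R=0$ [9]. Without symmetry, the stability of de Sitter space itself follows in vacuum from Ringström's theorem [10].

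That theorem says nothing about a solution which becomes singular before it gets close to de Sitter space, and sudden singularities [11] do occur on the physical branch of these models [12]. Appleby, Battye and Starobinsky [13] argued that the metric beyond them cannot be predicted, and removed them with an $R^2$ term. In other theories, inhomogeneous sudden singularities have been studied by linear perturbations [14] and formal series [15], and a distributional crossing has been proposed for an FLRW model [16]. We know of no nonlinear treatment of their formation and crossing in $f(R)$ gravity without symmetry.

Such a treatment is given here. We parametrize the spacelike sudden singularities by free data, prove that they are stable and have a unique crossing, and show that this crossing is the limit of the regularized theories. We then extend the stability found in [1] to fully inhomogeneous vacuum perturbations of all but at most one of the expanding flat FLRW solutions, singular or not. The method combines the unfolding of a reflection, familiar in impact mechanics [17], with the use of a scalar field as time [19].

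Section 2 describes the models and section 3 their FLRW solutions. Section 4 solves the scalar-tensor equations without symmetry, and section 5 applies the result to sudden singularities. Global stability and the rip scenarios are the subject of section 6.

## 2. Viable f(R) theories

We set $8\pi G=1$ and take the action $\int d^4x\sqrt{-g}\,[f(R)+2\mathcal L_m]$, with $f$ smooth. Subscripts $R,\phi,\sigma,\psi,\chi$ denote derivatives. With $\phi=f_R$ and $V(\phi)=Rf_R-f$, the field equations are

$$\phi G_{\mu\nu}+\tfrac12Vg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi=T_{\mu\nu},\qquad R=V_\phi. \tag{1}$$

Matter is a conserved perfect fluid with $p=w\rho$. We use two conditions.

**(A)** For large $R$ one has $f_{RR}>0$, and $\zeta=f-R+2\Lambda$ satisfies $R^j\,d^j\zeta/dR^j\to0$ as $R\to\infty$, for every $j\ge0$.

**(B)** There is $R_-\ge0$ with $f_R(R_-)=0$, $f(R_-)<0$ and $f_{RR}>0$ on $[R_-,\infty)$. In this range $2f-Rf_R$ has a single zero $R_c$, which is simple.

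The last requirement follows from the others if $f_{RRR}\le0$, because $2f-Rf_R$ is then convex, negative at $R_-$ and positive at large $R$. Sections 4 and 5 need only (A).

The Hu–Sawicki, Starobinsky and exponential models have the form $f=R-2\Lambda\Theta(R/R_s)$, with

$$\Theta(x)=\frac{x^n}{1+x^n},\qquad 1-(1+x^2)^{-n},\qquad 1-e^{-x}.$$

They all satisfy (A). They satisfy (B) when $\Lambda/R_s$ is large enough. Indeed, $x_-=R_-/R_s$ is then large, so that $\Theta''<0<\Theta'''$ beyond it, and $f(R_-)=2\Lambda[x_-\Theta'(x_-)-\Theta(x_-)]<0$.

For the Hu–Sawicki model with $n=1$, (B) holds whenever $c_1=2\Lambda/R_s>1$, which includes the value $c_1=2$ of [1]. The Nojiri–Odintsov model $f=R+R(aR-b)/(1+cR)$, with $a,c>0$, is a constant multiple of this one, with $c_1=(a+bc)/(a+c)$. The value $b=1$ used in [1] is the borderline case, which has (A) but no de Sitter point with $R>0$. We work throughout on the branch called $V_-$ in [1].

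The Einstein frame is defined by

$$\tilde g=\phi g,\qquad \sigma=\sqrt{3/2}\,\ln\phi,\qquad U=\frac{V}{2\phi^2},\qquad \tilde\rho=\frac{\rho}{\phi^2},$$

so that

$$U_\sigma=\frac{2f-Rf_R}{\sqrt6\,\phi^2}. \tag{2}$$

By (A), infinite curvature corresponds to $\sigma\to0^-$. There $U\to\Lambda$, while $U_\sigma\to+\infty$ but remains **integrable**. Under (B), $U$ is positive, diverges as $\sigma\to-\infty$, and has one critical point $\sigma_c$, a nondegenerate minimum.

## 3. Cosmological evolution in viable f(R) gravity

We first need the flat FLRW backgrounds. Assume (A) and (B), with $\rho\ge0$ and $0\le w\le1/3$. Primes denote derivatives with respect to Einstein-frame time. The equations are

$$3\tilde H^2=\tfrac12\sigma'^2+U+\tilde\rho,\qquad \tilde H'=-\tfrac12\sigma'^2-\tfrac12(1+w)\tilde\rho, \tag{3}$$

$$\sigma''=-3\tilde H\sigma'-U_\sigma+\frac{1-3w}{\sqrt6}\tilde\rho,\qquad \tilde\rho'=-\Big[3(1+w)\tilde H+\frac{1-3w}{\sqrt6}\sigma'\Big]\tilde\rho. \tag{4}$$

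The physical Hubble parameter is $H=\sqrt\phi\,(\tilde H-\sigma'/\sqrt6)$, and by (3) it has the sign of $\tilde H$.

Start from $H>0$, and use the standard monotonicity argument for a positive potential [20]. The function $\tilde H$ decreases from its initial value $\tilde H_0$ but stays above $\sqrt{U(\sigma_c)/3}$. Hence $\sigma'$, $\tilde\rho$ and $U$ are bounded, $\phi$ stays away from zero, and $0<H<2\tilde H_0$. Since $U_\sigma\to+\infty$, there is $\ell>0$ such that

$$\sigma''\le-1\qquad\text{whenever }-2\ell\le\sigma<0. \tag{5}$$

The solution can therefore break down only by reaching $\sigma=0$, with a limiting speed $v\ge0$. If $v=0$ we say that it *grazes*.

Suppose that $v>0$. The equations for $\tilde H'$ and $\tilde\rho'$ have bounded right-hand sides, so any continuation has $\tilde H$ and $\tilde\rho$ continuous. The Friedmann equation makes $\sigma'^2$ continuous too. As $\sigma$ cannot become positive, $\sigma'$ changes from $v$ to $-v$. These values determine one outgoing solution, because (3)–(4) have integrable coefficients when $\sigma$ is the independent variable. Any $v>0$ and $\tilde\rho\ge0$ can be prescribed at $\sigma=0$, so dust does not prevent the singularity.

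Whenever a non-grazing solution has $\sigma\ge-\ell$, (5) brings it back to $\sigma=-2\ell$ after at most one reflection. On the way from $-\ell$ to $-2\ell$ one has $\sigma'^2\ge2(|\sigma|-\ell)$, and $\tilde H$ drops by at least

$$\tfrac12\int|\sigma'|\,|d\sigma|\ge\tfrac{\sqrt2}{3}\,\ell^{3/2}.$$

This can happen only finitely often. The solution thus ends up in a compact region where the equations are smooth. On its limit set $\tilde H$ is constant, so $\sigma'=\tilde\rho=0$ and then $\sigma=\sigma_c$. This point is a hyperbolic sink, and the convergence is exponential.

In vacuum, grazing is exceptional. Take two solutions arriving at $\sigma=\sigma'=0$, and regard $\tilde H_1,\tilde H_2$ as functions of $\sigma$. From $d\tilde H/d\sigma=-\sigma'/2$ and $\sigma'^2=6\tilde H^2-2U$,

$$\frac{d(\tilde H_1-\tilde H_2)}{d\sigma}=-\frac{3(\tilde H_1+\tilde H_2)}{\sigma_1'+\sigma_2'}\,(\tilde H_1-\tilde H_2).$$

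The coefficient is integrable because the arrival time is finite, and $\tilde H_1=\tilde H_2$ at $\sigma=0$. The two solutions therefore coincide, also through any earlier reflection. We have obtained the following.

**Proposition 1.** *An expanding flat FLRW solution that does not graze continues uniquely for all future time and crosses finitely many sudden singularities. It satisfies $0<H<2\tilde H_0$, and $R\to R_c$ and $H\to H_c=\sqrt{R_c/12}$ exponentially. In vacuum at most one solution grazes, up to time translation and rescaling of the scale factor.*

## 4. Scalar-tensor representation without symmetry

From now on the spatial sections are three-tori, with no symmetry imposed on the fields. Matter is either absent or has $\rho>0$ and $0<w\le1$.

The usual energy estimates fail at $\sigma=0$, since they involve $U_{\sigma\sigma}$, which is not integrable. Two changes of variable remove this difficulty. The first unfolds the reflection: we write $\sigma=-|\psi|$, with $\psi<0$ before the singularity and $\psi>0$ after it. On both sides, (1) and the conservation law become

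$$\begin{aligned}
\tilde G_{\mu\nu}&=\partial_\mu\psi\,\partial_\nu\psi-\big(\tfrac12|d\psi|^2+\mathcal U\big)\tilde g_{\mu\nu}+\tilde T_{\mu\nu},\\
\tilde\Box\psi&=\mathcal U_\psi+\alpha\tilde T,\qquad \tilde\nabla^\mu\tilde T_{\mu\nu}=-\alpha\tilde T\,\partial_\nu\psi,
\end{aligned}\tag{6}$$

where $\tilde T_{\mu\nu}=T_{\mu\nu}/\phi$, $\tilde T$ is its trace, and

$$\mathcal U(\psi)=U(-|\psi|),\qquad \alpha(\psi)=-\frac{\operatorname{sgn}\psi}{\sqrt6}. \tag{7}$$

We study (6) for any absolutely continuous $\mathcal U$ and any integrable $\alpha$, and write $q=(\mathcal U,\mathcal U_\psi,\alpha)$.

The data on a spacelike level set $\psi=\psi_0$, with future unit normal $\hat n$, are $D=(h,K,v,\tilde\rho,\tilde u)$. Here $h$ and $K$ are the fundamental forms of $\tilde g$, $v=\hat n(\psi)>0$, and $\tilde u$ is the fluid velocity. They obey the constraints

$$R(h)+(\operatorname{tr}K)^2-|K|^2=v^2+2\,\mathcal U(\psi_0)+2\tilde T_{\hat n\hat n},\qquad \operatorname{div}K-d\operatorname{tr}K=\tilde T(\hat n,\cdot). \tag{8}$$

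Different level sets are identified along their normal lines. The metric is then $-d\psi^2/v^2+h$, so the family $D(\psi)$ determines the solution.

Suppose first that $q$ is smooth. Then (6) has a local solution, unique up to isometry, in wave coordinates $y^\mu$ with unit lapse and zero shift on the initial surface $y^0=0$ [21]. The gauge conditions propagate because the total stress tensor in (6) is conserved. Each component of $\tilde g$, and also $\psi$, satisfies an equation $\tilde g^{\mu\nu}\partial_\mu\partial_\nu z=-F$. With $z_\mu=\partial_\mu z$, this is the symmetric system [22]

$$\partial_0z=z_0,\qquad \tilde g^{ij}(\partial_0z_j-\partial_jz_0)=0,\qquad -\tilde g^{00}\partial_0z_0-2\tilde g^{0i}\partial_iz_0-\tilde g^{ij}\partial_iz_j=F.$$

Contracted with a covector $\xi$, the principal part of the last two equations gives the quadratic form

$$-2\big(z_0z^\mu-\tfrac12\delta^\mu_0z^\nu z_\nu\big)\xi_\mu.$$

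By the dominant energy condition for a massless field, this is positive definite if $\partial_0$ and $\xi$ are timelike and $\xi_0>0$.

For the fluid we use $\beta_\mu=\tilde\rho^{-w/(1+w)}\tilde u_\mu$ [23]. The derivative $\partial\tilde T^{\mu\nu}/\partial\beta_\kappa$ is a positive multiple of the symmetric tensor $(3+1/w)\tilde u^\mu\tilde u^\nu\tilde u^\kappa+3\tilde g^{(\mu\nu}\tilde u^{\kappa)}$. In the rest frame, its contraction with $\xi$ is the form

$$\xi_0\big(X_0^2/w+|\mathbf X|^2\big)+2X_0\,\boldsymbol\xi\cdot\mathbf X, \tag{9}$$

which is positive definite for the same covectors.

Thus $W=(\tilde g,\partial\tilde g,\pi,\beta)$, with $\pi=d\psi$, obeys a block-diagonal symmetric system

$$A^\mu(W)\,\partial_\mu W=F_0+\mathcal UF_1+\mathcal U_\psi F_2+\alpha F_3, \tag{10}$$

where the $F_j$ are smooth functions of $W$. The metric blocks contain neither $\mathcal U_\psi$ nor $\alpha$. The only nonzero entry of $F_2$ is $-1$, in the equation for $\pi_0$.

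The second change of variable takes $\psi$ and $x^i=y^i$ as coordinates. It replaces $\partial_0$ by $\pi_0\partial_\psi$ and $\partial_i$ by $\partial_i+\pi_i\partial_\psi$, giving

$$B(W)\,\partial_\psi W+A^i(W)\,\partial_iW=F_0+\mathcal UF_1+\mathcal U_\psi F_2+\alpha F_3,\qquad B=A^\mu\pi_\mu. \tag{11}$$

The matrix $B$ is positive definite, because $\pi$ is timelike. The coefficients $q$ now depend on time alone, so spatial derivatives never act on them.

Let $\mathcal E_k=\sum_{|\gamma|\le k}\int\partial^\gamma W\cdot B\,\partial^\gamma W\,d^3x$. Suppose that $W$ is bounded in $C^1(T^3)$ and takes values in a compact subset of the region where the above positivity holds. Then (11) gives $|\partial_\psi W|+|\partial_\psi B|\le C(1+|q|)$, and the standard commutator estimates [24] yield

$$\Big|\frac{d\mathcal E_k}{d\psi}\Big|\le C_k\,(1+|q|)(1+\mathcal E_k). \tag{12}$$

Since $\mathcal E_3$ controls the $C^1$ norm, these bounds close on any interval $I\ni\psi_0$ for which $\int_I(1+|q|)\,d\psi$ is small enough. All spatial derivatives are then bounded on $I$, by (12). The smooth solution extends smoothly up to any level set in $I$ that it approaches, and can be restarted there, so it covers $I$.

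For two such solutions, subtracting the equations gives

$$\Big|\frac{d}{d\psi}\|W-\bar W\|\Big|\le C(1+|q|+|\bar q|)\,\|W-\bar W\|+C|q-\bar q|, \tag{13}$$

in the $L^2$ norm weighted by $B$. By Gronwall's inequality and interpolation with (12), $W$ depends continuously, in $C(I;C^\infty)$, on the data and on $q\in L^1$.

Now let $q$ be only integrable. Approximate $\mathcal U_\psi$ and $\alpha$ in $L^1$ by smooth functions, keeping $\mathcal U(\psi_0)$ fixed so that (8) still holds. The corresponding solutions converge in $C(I;C^\infty)$, and the limit inherits (12) and (13).

Since $\partial_\psi y^0=1/\pi_0$ and $\partial_iy^0=-\pi_i/\pi_0$, the coordinate changes converge in $C^1$. In wave coordinates, $\tilde g$ and $\psi$ therefore converge in $C^1$ and $\beta$ converges uniformly, so the limit solves (6) in the sense of distributions. The metric blocks of (11) have continuous sources, so $\tilde g\in C^2$. The normal lines are the integral curves of $\partial_\psi+(\pi^i/|\pi|^2)\partial_i$, and $D(\psi)$ is computed from their flow, $W$ and $\partial_iW$. It thus has the same continuity properties as $W$.

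Finally, let $q$ be smooth for $\psi>\psi_0$, and take any smooth solution there whose data tend to $D$ in $C^\infty$ as $\psi\to\psi_0$. By the uniqueness of smooth developments, it coincides with the solution constructed from its own data at any $\psi_1>\psi_0$. Letting $\psi_1\to\psi_0$ identifies it with the solution constructed from $D$. The same holds for $\psi<\psi_0$. In summary:

**Proposition 2.** *Let $D$ be smooth data satisfying (8). There is $\eta>0$, depending only on a $C^4$ bound for $D$ and on positive lower bounds for $h$, $v$ and (with matter) $\tilde\rho$, with the following property. If $\int_I(1+|q|)\,d\psi\le\eta$, then (6) has a solution with these data, foliated by spacelike level sets $\psi\in I$. It has $\tilde g\in C^2$ and $\psi\in C^1$, and it is smooth where $q$ is smooth. Its data $D(\psi)$ depend continuously, in $C^\infty$, on $\psi$, $\psi_0$, $D$ and $q\in L^1$. On a side of $\psi_0$ where $q$ is smooth, it is the only smooth solution whose data tend to $D$.*

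## 5. Future singularities and their crossing

Consider a smooth solution of (1) foliated by spacelike level sets $-\epsilon\le\sigma<0$. We say that it has a *spacelike sudden singularity* if its data converge in $C^\infty$ as $\sigma\to0$, with positive limits for $h$, for $v=|\hat n(\sigma)|$ and, with matter, for $\tilde\rho$. Then $R\to\infty$ in finite proper time, while the expansion rate and the density stay finite. The solution is *incoming* if $\sigma$ increases towards the future, and *outgoing* otherwise.

A *crossing* consists of an incoming and an outgoing solution, joined along their limit surface $S$ with the same induced metric. We require that the first equation in (1) and the conservation law have no terms concentrated on $S$.

These requirements fix the outgoing data. The first equation in (1) is equivalent to the Einstein equation for $\tilde g$, whose source is bounded, so Israel's conditions [25] make $K$ continuous. The conservation law makes $\tilde T^{\mu\nu}\hat n_\mu$ continuous. The map $\beta\mapsto\tilde T^{\mu\nu}\hat n_\mu$ has the definite Jacobian (9) on a convex cone and is therefore injective, so $\tilde\rho$ and $\tilde u$ are continuous. The first constraint in (8) then makes $v$ continuous.

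Hence both sides have the same limit data $D$, and by Proposition 2 there is at most one crossing. Conversely, the coefficients (7) are integrable, so Proposition 2 constructs a crossing from any $D$ that satisfies (8) with $\mathcal U=\Lambda$.

The second fundamental form of the physical metric is $\phi^{-1/2}[K-\tfrac12\hat n(\ln\phi)\,h]$. Across $S$ it jumps by $\nu h$, with $\nu=\sqrt{2/3}\,v$, and consequently

$$R=V_\phi(\phi)+6\nu\,\delta_S. \tag{14}$$

The Weyl tensor is continuous, since $\tilde g\in C^2$. The Christoffel symbols of $g$ are functions of $W$ and $\operatorname{sgn}\psi$. With $\psi$ as parameter, the equation for causal geodesics is piecewise continuous in time, smooth in the other variables and of linear growth in the velocity. Each causal geodesic therefore continues uniquely through $S$ as a $C^1$ curve.

To prove stability, fix $\eta$ for a neighbourhood of $D$. Choose $\epsilon$ so small that $\int_{-\epsilon}^{\epsilon}(1+|q|)\,d\psi\le\eta/2$ and $D(\psi)$ stays in that neighbourhood for $|\psi|\le\epsilon$. Proposition 2 then carries all data close to $D(-\epsilon)$ through $\psi=0$ to $\psi=\epsilon$. By Cauchy stability [21] and the implicit function theorem, any solution that is close to the given one on an earlier slice contains a level set with such data. We conclude:

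**Theorem 1.** *Assume (A). Incoming spacelike sudden singularities correspond one to one, up to diffeomorphisms, to smooth solutions of (8) with $\mathcal U=\Lambda$. Each has exactly one crossing, in which $\hat n(\phi)$ changes sign and (14) holds. All sufficiently close initial data, in the $C^\infty$ topology, also develop such a singularity, and the solution beyond it depends continuously on them.*

The singular surface can be arbitrarily inhomogeneous. In vacuum, for instance, one may take any metric $h$, let $K$ be a large constant multiple of $h$, and read off $v$ from (8).

The usual junction conditions of $f(R)$ gravity [26] exclude a delta function in $R$, since $f(R)$ would in general be meaningless. Here $f$ is asymptotically linear, and $f(R)=\phi R-V$ is a well-defined measure. The expansions used in [13] to argue for a loss of predictability keep $\dot a$ continuous, whereas the field equations force $H$ to jump by $\nu$.

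We next compare the crossing with the regularized theories

$$f^\lambda=f+(\lambda R)^m,\qquad m>1,$$

which include the $R^2$ cure of [13]. The comparison is a field-theoretic analogue of the stiff-wall limit in mechanics [18].

Take data for $f^\lambda$ on $\sigma=-\epsilon$ that tend in $C^\infty$ to $D(-\epsilon)$ as $\lambda\to0$. Such data are obtained, for example, by shifting $v^2$ by a constant. On $\sigma<0$ the potential $U^\lambda$ converges locally smoothly to $U$. To describe $\sigma>0$, set $r=\lambda R$ and $\sigma=\lambda\chi$. By (A), $\zeta(r/\lambda)\to0$ with all its $r$-derivatives, locally uniformly in $r>0$. In the same sense, $\chi\to\sqrt{3/2}\,m\,r^{m-1}$ and $U^\lambda\to\Lambda+\tfrac12(m-1)r^m$. Therefore

$$Q^\lambda(\chi)\equiv U^\lambda(\lambda\chi)\;\longrightarrow\;Q(\chi)=\Lambda+C_m\,\chi^{m/(m-1)},\qquad C_m>0, \tag{15}$$

locally smoothly in $\chi>0$. We fix a small $\chi_1>0$ and divide the evolution into three stages.

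*Approach.* On $-\epsilon\le\sigma\le\lambda\chi_1$ the quantity $\lambda R$ is bounded. Hence

$$2f^\lambda-Rf^\lambda_R=2f-Rf_R+(2-m)(\lambda R)^m>0$$

for small $\epsilon$ and $\lambda$, and $U^\lambda$ is increasing by (2). Extend $U$ as a constant for $\sigma>0$. Monotonicity, local convergence on $\sigma<0$ and (15) give

$$\limsup_{\lambda\to0}\int_{-\epsilon}^{\lambda\chi_1}\big|U^\lambda_\sigma-U_\sigma\big|\,d\sigma\le Q(\chi_1)-\Lambda. \tag{16}$$

The right-hand side vanishes with $\chi_1$. Proposition 2, with $\psi=\sigma$, thus carries the solution to $\sigma=\lambda\chi_1$. The data there are bounded in $C^\infty$, and they tend to $D$ when first $\lambda\to0$ and then $\chi_1\to0$.

*Turning.* Choose new wave coordinates with $y^0=0$ on that level set, and put $y^0=\lambda s$. Equation (10) becomes

$$A^0\partial_sW+\lambda A^i\partial_iW=Q^\lambda_\chi F_2+\lambda\big(F_0+Q^\lambda F_1+\alpha F_3\big),\qquad \partial_s\chi=\pi_0. \tag{17}$$

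This is symmetric hyperbolic whether or not $\pi$ is timelike. By compactness, we may pass to a subsequence along which the initial data converge.

At $\lambda=0$, all components of $W$ except $\pi_0$ are constant in $s$, and at each point

$$\partial_s^2\chi=-Q_\chi,\qquad \chi(0)=\chi_1,\qquad \partial_s\chi(0)=v(x).$$

The field rises, turns, and returns to $\chi_1$ at a time $s_1(x)$ that is smooth in $x$, with velocity $-v(x)$. Modify $Q^\lambda$ and $Q$ for $\chi<\chi_1/2$ so that they are smooth, with bounded derivatives, and (15) holds there too. The limit solution then exists beyond $s=\max s_1$. By continuous dependence for symmetric hyperbolic systems [24], the solutions of (17) exist on the same interval for small $\lambda$ and converge smoothly to it.

The implicit function theorem gives a first return surface $s=s^\lambda(x)$, with $s^\lambda\to s_1$. Before this surface $\chi\ge\chi_1$, so the modification plays no role. The surface is $y^0=\lambda s^\lambda(x)$, which tends smoothly to $y^0=0$. It is therefore spacelike, and its data $(h,K,v,\tilde\rho,\tilde u)$ differ from the entering data by an amount that tends to zero in $C^\infty$. This holds along every convergent subsequence, and hence as $\lambda\to0$.

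*Departure.* Proposition 2 now applies with $\psi=-\sigma$ on $[-\lambda\chi_1,\epsilon]$. By (16), the final data tend to $D(\epsilon)$ when first $\lambda\to0$ and then $\chi_1\to0$. The parameter $\chi_1$ only divides one smooth solution into pieces, so we may let it tend to zero slowly with $\lambda$. This proves:

**Theorem 2.** *Assume (A), let $m>1$, and consider a crossing with $\epsilon$ small. If data for $f+(\lambda R)^m$ tend to its incoming data on $\sigma=-\epsilon$, then for small $\lambda$ their development stays smooth until $\sigma$ returns to $-\epsilon$ on a spacelike torus. The data on that torus converge in $C^\infty$, up to diffeomorphisms, to the outgoing data of the crossing. In particular, the limit does not depend on $m$.*

## 6. Stability, Little Rip and Pseudo-Rip in viable f(R) gravity

Assume (A) and (B), and take a non-grazing expanding FLRW vacuum solution on $T^3$. Choose a regular initial time $t_0$, and let $J$ be the number of singularities after it.

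For the late evolution we use Ringström's theorem [10] on Einstein's equations with a scalar field whose potential has a positive nondegenerate minimum. Suppose that on a ball of radius $4r_0$, with $r_0$ fixed by the Hubble radius, the data are close enough to those of a flat slice of de Sitter space. Closeness is measured in the Sobolev norm of order four for $h$ and $\sigma$, and of order three for $K$ and $\hat n(\sigma)$. Then:

- The future of the concentric ball of radius $r_0$ lies in a coordinate cylinder, along which its causal curves run to time $\tau=\infty$.
- In the cylinder, $\tilde g_{00}\to-1$, $\tilde g_{0i}$ converges, $e^{-2\tilde H_c\tau}\tilde g_{ij}$ converges to a Riemannian metric, and $K^i{}_j\to\tilde H_c\delta^i_j$, where $3\tilde H_c^2=U(\sigma_c)$. Also $\sigma-\sigma_c$ and $\partial_\tau\sigma$ tend to zero. The convergence is exponential, with all spatial derivatives.
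- The energy estimate in the proof keeps $\sigma$ uniformly close to $\sigma_c$, so only the values of $U$ near $\sigma_c$ matter.

By Proposition 1, the background meets these hypotheses around every point at some late time $t_1$, with room to spare. Divide $[t_0,t_1]$ into $J$ thin layers around the singularities and $J+1$ compact intervals on which $\sigma<0$. On the intervals, ordinary Cauchy stability applies. In the layers, Theorem 1 applies.

Composing these finitely many continuous maps shows that all data close enough to the background cross exactly $J$ singularities and reach a slice whose data are close to those at $t_1$. Ringström's theorem then applies around every point of that slice. It gives a future with no further singularity, in which $R\to R_c$ and the second fundamental form of $g$ tends to $H_c$ times the spatial metric.

It remains to check completeness for $g$. Let $\mathcal P$ be the energy of a causal geodesic relative to the $\tau$-slices, and let $N$ be their lapse. At late times the second fundamental form is positive and only lowers $\mathcal P$, so

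$$\frac{d\ln\mathcal P}{d\tau}\le|\nabla N|\le Ce^{-\tilde H_c\tau},$$

where the gradient is spatial. Thus $\mathcal P$ is bounded. The affine parameter grows at the rate $N/\mathcal P$, and so diverges. Hence we have our global result.

**Theorem 3.** *Assume (A) and (B). Every expanding flat FLRW vacuum solution on $T^3$, with at most one exception, is nonlinearly stable towards the future. All smooth data close enough to it in a Sobolev norm of sufficiently high order, with no symmetry, have a unique development by crossings. This development has the same number of sudden singularities as the background, is future causally geodesically complete, and approaches de Sitter space exponentially, with $R\to R_c$ and local Hubble rate tending to $H_c$.*

The expansion rate of the slices remains bounded in all these solutions, so neither a Big Rip nor a *Little Rip* occurs. With a fluid with $0<w\le1/3$, the same argument proves the stability of every non-grazing background through all its singularities, up to any prescribed finite time.

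Let us finally turn to the *Pseudo-Rip*. In [1] it was assessed by comparing the force due to the expansion with the Newtonian force in

$$\ddot{\mathbf r}=-\frac{\mu\,\mathbf r}{r^3}+(H^2+\dot H)\,\mathbf r,\qquad \mu=GM,$$

where dots refer to cosmic time. Their ratio diverges at each sudden singularity. What matters then is the impulse, as noted in [27] for a single event. The cumulative effect of the whole future evolution can be bounded as follows, for any non-grazing solution of section 3, dust included.

Set $\mathbf p=\dot{\mathbf r}-H\mathbf r$, which is continuous when $H$ jumps. Then $\dot{\mathbf p}=-\mu\mathbf r/r^3-H\mathbf p$, and the angular momentum $\mathbf r\times\mathbf p$ is conserved. We take it to be nonzero. The energy $E=p^2/2-\mu/r$ obeys

$$\dot E=-H\Big(p^2-\frac\mu r\Big)=-H\,\frac{d}{dt}(\mathbf r\cdot\mathbf p).$$

Integration by parts gives

$$|E-E_0|\le\mathcal V\,\sup|\mathbf r\cdot\mathbf p|,\qquad \mathcal V=2\sup H+\int|dH|.$$

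The quantity $\mathcal V$ is finite over the whole future. Indeed, $R>0$ and the jumps of $H$ are positive, so $\dot H\ge-2H^2$ as a measure, and the variation of the bounded function $H$ is finite on bounded intervals. At late times $\dot H=R/6-2H^2$ decays exponentially.

For $E<0$ one has $(\mathbf r\cdot\mathbf p)^2\le2Er^2+2\mu r\le\mu^2/(2|E|)$. Let $E_0<0$, and let $\omega=(2|E_0|)^{3/2}/\mu$ be the initial orbital frequency. As long as $E\le E_0/2$, it follows that

$$\frac{|E-E_0|}{|E_0|}\le2\sqrt2\,\frac{\mathcal V}{\omega}. \tag{18}$$

If $\omega\ge6\mathcal V$, the right-hand side is below $1/2$, and the bound can never fail. Therefore:

**Proposition 3.** *Every such orbit with $\omega\ge6\mathcal V$ stays bound for all future time, through all the sudden singularities, and its energy satisfies (18).*

Up to a finite time, the inequality $\dot H\ge-2H^2$ also gives the model-independent estimate $\mathcal V\le2\tilde H_0[3+4\ln(a/a_0)]$. For the Earth–Sun system $\omega/H_0\approx10^{11}$. If $\tilde H_0\simeq H_0$, this estimate alone guarantees survival for about $10^9$ e-folds.

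## 7. Conclusions

The stable and singular behaviours of viable $f(R)$ gravity are stages of a single evolution. A spacelike sudden singularity is a stable feature of inhomogeneous solutions, but it does not end their predictability. The field equations reflect the scalaron at $f_R=1$, and every regularization $(\lambda R)^m$ with $m>1$ gives the same reflection in the limit.

Under condition (B), only finitely many reflections occur along a non-grazing FLRW solution. In vacuum, the whole history is stable under arbitrary small perturbations and ends in de Sitter space. The absence of a *Little Rip*, found in [1] for particular homogeneous solutions, thus holds on an open set of data with no symmetry, including data that become singular.

Some questions remain open. Pressureless dust is covered in the homogeneous results only, because the form (9) requires $w>0$. With a fluid, we have proved stability through the singularities but not up to infinite time. Grazing solutions, and singular surfaces that become null or timelike, lie outside Theorems 1–3. Finally, Proposition 3 treats a test orbit in an FLRW background and does not include the screening of the scalaron by the central mass.

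## References

[1] D. Sáez-Gómez, arXiv:1207.5472.

[2] W. Hu and I. Sawicki, Phys. Rev. D 76 (2007) 064004.

[3] A. A. Starobinsky, JETP Lett. 86 (2007) 157.

[4] S. Nojiri and S. D. Odintsov, Phys. Rev. D 77 (2008) 026007.

[5] G. Cognola et al., Phys. Rev. D 77 (2008) 046009; E. V. Linder, Phys. Rev. D 80 (2009) 123528.

[6] P. H. Frampton, K. J. Ludwick and R. J. Scherrer, Phys. Rev. D 84 (2011) 063003; 85 (2012) 083001.

[7] J.-Q. Guo and A. V. Frolov, arXiv:1305.7290; S. Kandhai and P. K. S. Dunsby, arXiv:1511.00101.

[8] A. Alho, M. Lima and F. C. Mena, arXiv:2603.09667.

[9] S. Nojiri, S. D. Odintsov, V. K. Oikonomou and O. Trivedi, arXiv:2611.27228.

[10] H. Ringström, Invent. Math. 173 (2008) 123.

[11] J. D. Barrow, Class. Quantum Grav. 21 (2004) L79.

[12] A. V. Frolov, arXiv:0803.2500; S. A. Appleby and R. A. Battye, arXiv:0803.1081.

[13] S. A. Appleby, R. A. Battye and A. A. Starobinsky, arXiv:0909.1737.

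[14] J. D. Barrow and S. Z. W. Lip, arXiv:0901.1626.

[15] J. D. Barrow, S. Cotsakis and A. Tsokaros, arXiv:1004.2681; J. D. Barrow, S. Cotsakis and D. Trachilis, arXiv:2009.01732.

[16] Z. Keresztes, L. Á. Gergely and A. Yu. Kamenshchik, Phys. Rev. D 86 (2012) 063522.

[17] V. F. Zhuravlev, Mech. Solids 11 (1976) 23.

[18] M. Schatzman, Nonlinear Anal. 2 (1978) 355.

[19] A. Alho, F. C. Mena and J. A. Valiente Kroon, arXiv:1006.3778; F. Beyer and T. A. Oliynyk, Arch. Ration. Mech. Anal. 248 (2024) 3.

[20] A. D. Rendall, Class. Quantum Grav. 21 (2004) 2445.

[21] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations* (Oxford, 2009); H. Ringström, *The Cauchy Problem in General Relativity* (EMS, 2009).

[22] A. E. Fischer and J. E. Marsden, Commun. Math. Phys. 28 (1972) 1.

[23] T. Ruggeri and A. Strumia, Ann. Inst. H. Poincaré A 34 (1981) 65.

[24] T. Kato, Arch. Ration. Mech. Anal. 58 (1975) 181; A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables* (Springer, 1984).

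[25] W. Israel, Nuovo Cimento B 44 (1966) 1.

[26] N. Deruelle, M. Sasaki and Y. Sendouda, arXiv:0711.1150; J. M. M. Senovilla, arXiv:1303.1408.

[27] L. Perivolaropoulos, arXiv:1609.08528.
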